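\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\clE}{\mathcal E}
\newcommand{\clM}{\mathcal M}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cin}{Cin}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Lax conjecture in Hilbert space and absorbing points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lax conjecture, joint spectrum, numerical range, absorbing point}
\subjclass[2020]{Primary 47A13, 47A55; Secondary 47A12, 32A15}

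\begin{abstract}
A theorem of Helton and Vinnikov, conjectured by Lax, identifies the eigenvalue curves of real symmetric matrix pencils with hyperbolic plane algebraic curves. We extend it to operators in Hilbert space and transcendental curves. The main results are these.

1. An entire function of two variables, non-zero at the origin, has only real zeros on real lines through the origin if and only if its divisor is that of a pencil $1+xA+yB$ with compact real symmetric $A$ and $B$.

2. A divisor in $\C^2$ consists of the eigenvalues $z$ of a self-adjoint pencil $H+sV$, where $H$ has compact resolvent and $\|V\|\le1$, if and only if $|\Im z|\le|\Im s|$ on it.

3. Description of closed numerical ranges of compact operators, and of limits of real zero polynomials.

4. Azamov's conjecture that resonance functions have no absorbing points is false, even for compact $H$ and positive trace class $V$.

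In the first two results there is no restriction on growth, genus or singularities of the curve.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
If $A$ and $B$ are Hermitian matrices, then the polynomial
$$
F(x,y)=\det(1+xA+yB)
$$
has the \emph{real zero property}: $F(0,0)\ne0$, and for each $(x,y)\in\R^2$ all zeros of $t\mapsto F(tx,ty)$ are real. In 1958 Lax \cite{Lax} conjectured, in an equivalent homogeneous form, that up to a constant factor every polynomial with this property arises from a pair of real symmetric matrices. This follows from a theorem of Helton and Vinnikov \cite{HV}, as was observed in \cite{LPR}. For Hermitian representations see \cite{Vi,GKVW}. Two of the consequences are a description of real stable polynomials in two variables \cite{BB} and a description of numerical ranges of matrices \cite{HS}.

If $A$ and $B$ are compact self-adjoint operators, then the set where $1+xA+yB$ is not invertible is an analytic curve in $\C^2$, called the joint spectrum \cite{SYZ}. Properties of the pair, such as commutativity, can be read from this curve \cite{CSZ}. In perturbation theory one meets a similar curve, formed by the points $(s,z)$ such that $z$ is a discrete eigenvalue of $H+sV$ \cite[Chapter VII]{Ka}. Lax's problem in Hilbert space is to determine which curves arise in these ways. To our knowledge no answer has been available.

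The finite-dimensional proofs depend on compactness of a Riemann surface or on factorisation of matrix polynomials, while our curves may have infinite genus. A direct limiting argument is not available either, since an entire function of unrestricted growth comes with no hyperbolic algebraic approximation. We show that nevertheless the obvious necessary conditions are sufficient.

Transcendental curves raise one more question. Let $H$ be self-adjoint and let $V$ be self-adjoint and $H$-compact. A \emph{resonance function} of the pair is a local holomorphic function $r(z)$ such that $z$ is an eigenvalue of $H+r(z)V$. A point $z_0$ of the resolvent set of $H$ is \emph{absorbing} if some resonance function tends to infinity when continued along a half-interval ending at $z_0$. For non-real $z$ the value $r(z)$ is non-real. Hence $r$ has no non-real poles, branched or not, and matrices have no non-real absorbing points. Azamov conjectured that the same is true in Hilbert space \cite{Az1}; he restated and studied the conjecture in \cite{Az3,Az5}. We disprove it.

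Our construction of the operators uses the Hardy space of harmonic measure on one half of the curve. This idea is taken from the work of Agler and McCarthy \cite{AM} on distinguished varieties, which have finitely many sheets. With infinitely many sheets one has to show that no harmonic measure is lost at the ends. The lemma which does this is in the spirit of Tsuji's theorem on functions defined by an entire relation \cite{Ts}. We also use the principle that a translation invariant unitary group with finite propagation speed has a first order generator. For matrix symbols this is known, see e.g.\ \cite{CL}; we prove the operator version which we need.

\subsection{Basic assumption}
The following conventions are in force in all sections.

\begin{assump}\rm\mbox{ }
\begin{enumerate}
\item Hilbert spaces are separable, and may have finite or zero dimension.
\item $G$ is either $\C$ or $\C\setminus\{0\}$, and $M=\C\times G$. Points of $M$ are written as $(s,z)$.
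\item A \emph{curve} is a closed analytic subset of pure dimension one. A \emph{divisor} $D$ is a locally finite sum of irreducible curves with positive integer multiplicities. Their union is denoted by $|D|$.
\item A divisor $D$ in $M$ is \emph{hyperbolic} with constant $\kappa>0$ if
\begin{equation}\label{F:hyp}
|\Im z|\le\kappa\,|\Im s|\quad\text{for all }(s,z)\in|D|.
\end{equation}
\end{enumerate}
\end{assump}

A hyperbolic divisor contains no line $\{s\}\times G$. So it has a restriction $D_s$ to each such line, which is a discrete subset of $G$ with multiplicities.

A pair of bounded self-adjoint operators is \emph{real} if both have real matrices in some orthonormal basis. If the first operator has compact resolvent instead, we ask for such a basis consisting of its eigenvectors.

\subsection{Preliminaries}
Let $H$ and $V$ be self-adjoint, with $V$ bounded. Assume either that $H$ has compact resolvent and $G=\C$, or that $H$ and $V$ are compact and $G=\C\setminus\{0\}$. Given $(s_0,z_0)\in M$, let $P(s)$, for $s$ near $s_0$, be the Riesz projection of $H+sV$ for a small circle about $z_0$. The holomorphic functions
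$$
\det\big((H+sV-z)|_{\operatorname{ran}P(s)}\big)
$$
are local equations of a divisor $D(H,V)$ in $M$ \cite[Chapter VII]{Ka}. The restriction $D(H,V)_s$ lists the eigenvalues of $H+sV$ in $G$ with algebraic multiplicities. If $f$ is a unit eigenvector, then $\Im z=\langle f,Vf\rangle\Im s$. Thus $D(H,V)$ is hyperbolic with any constant $\kappa\ge\|V\|$.

For compact $A$ and $B$ one defines in the same way the \emph{divisor of $1+xA+yB$} in $\C^2$. The formulas
\begin{equation}\label{F:coord}
s=y/x,\qquad z=-1/x,\qquad 1+xA+yB=x(A+sB-z)
\end{equation}
identify its part in $\{x\ne0\}$ with $D(A,B)$.

We shall use the following known results.

\smallskip
(HV) \cite{HV,LPR} A real polynomial $p(x,y)$ of degree $n$ with the real zero property and with $p(0,0)=1$ equals $\det(1+xA+yB)$ for some real symmetric $n\times n$ matrices. Padding with zeros if necessary, we get the following form of this theorem. For Hermitian $n\times n$ matrices $A,B$ there are real symmetric $n\times n$ matrices $A',B'$ such that $xA+yB$ and $xA'+yB'$ have the same characteristic polynomial for all $x,y$.

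\smallskip
(FR) \cite[Chapter 2]{Du} A holomorphic function in the unit disc $\D$ which is a quotient of bounded holomorphic functions has finite radial limits a.e. These limits are non-zero a.e., unless the function vanishes identically.

\smallskip
(LP) \cite[Chapter II]{LP} Let $U(t)$ be a strongly continuous unitary group, and let $\clM$ be a closed subspace such that $U(t)\clM\subset\clM$ for $t\ge0$. Assume that the subspaces $U(t)\clM$, $t\in\R$, have zero intersection and dense union. Then there is a unitary map onto a space $L^2(\R;\clE)$ which takes $U(t)$ to multiplication by $e^{its}$ and $\clM$ to the Hardy space $H^2(\C_+;\clE)$. A contraction which commutes with $U(t)$ and preserves $\clM$ becomes multiplication by the boundary values of a holomorphic contraction-valued function in $\C_+$.

\smallskip
(DI) \cite[Part II, Chapter 2]{Di} A unitary map between two direct integrals over $\R$ which intertwines multiplication by bounded scalar functions is a direct integral of unitary maps between the fibres.

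\smallskip
(Be) \cite[Chapter 11]{Bo} If an entire function of exponential type at most $\tau$ is bounded by $1$ on $\R$, then its $k$th derivative is bounded by $\tau^k$ on $\R$.

\smallskip
(CR) \cite{GR} Every divisor in $\C^2$ is the divisor of an entire function. The image of a proper holomorphic map from a Riemann surface to $\C^2$ is a curve.

\subsection{Description of results}

\subsubsection{Section \ref{S:curves}}
We show that harmonic measure of each component of the upper half of a hyperbolic curve is equivalent to the measure $ds$ on the adjacent real arcs (Lemma \ref{L:measure}). It follows that a hyperbolic divisor is determined by almost all of its real fibres (Lemma \ref{L:unique}).

\subsubsection{Section \ref{S:model}}
For a hyperbolic divisor $D$ we construct a self-adjoint pencil $H+sV$ which for a.e.\ real $s$ is diagonalisable with eigenvalues $D_s$ (Theorem \ref{T:model}).

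\subsubsection{Section \ref{S:Lax}}
This section contains the two representation theorems.

\begin{thm}[Theorem \ref{T:compact}]
An entire function $F$ on $\C^2$ has the real zero property if and only if its divisor is the divisor of $1+xA+yB$ for a pair of compact self-adjoint operators. The pair can be chosen real.
\end{thm}

In other words, for every $(x,y)\in\C^2$ the non-zero eigenvalues of $xA+yB$ are, with multiplicities, the numbers $-1/t$, where $F(tx,ty)=0$.

\begin{thm}[Theorem \ref{T:resolvent}]
A divisor in $\C^2$ is hyperbolic with constant $\kappa$ if and only if it equals $D(H,V)$ for self-adjoint $H$ and $V$ such that $H$ has compact resolvent and $\|V\|\le\kappa$. The pair can be chosen real.
\end{thm}

From these we derive descriptions of zero sets of real stable entire functions (Corollary \ref{C:stable}), of closed numerical ranges of compact operators (Corollary \ref{C:range}), and of limits of real zero polynomials (Corollary \ref{C:LP}).

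\subsubsection{Section \ref{S:absorb}}
By Theorem \ref{T:compact}, to produce an absorbing point it is enough to write down a curve.

\begin{thm}[Theorem \ref{T:isolated}]
There are compact self-adjoint operators $H$ and $V\ge0$ whose resonance functions are the branches of
$$
r(z)=z\,(1+\Cin\arctan z)+\Si\arctan z,
$$
where $\Cin$ and $\Si$ are the entire cosine and sine integrals. The points $\pm i$ are isolated absorbing points.
\end{thm}

\begin{thm}[Theorem \ref{T:trace} and Corollary \ref{C:dense}]
There is a pair with compact $H$ and trace class $V\ge0$ which has a non-real absorbing point. For bounded $H$ and trace class $V\ge0$, absorbing points can be dense in a disc.
\end{thm}

\section{Harmonic measure on hyperbolic curves}\label{S:curves}

\subsection{Boundary values of the uniformising map}
Let $X\subset M$ be a curve which contains no line $\{s\}\times G$ and such that
\begin{equation}\label{F:real}
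(s,z)\in X,\ s\in\R\quad\Longrightarrow\quad z\in\R.
\end{equation}
Let $Y$ be an irreducible component of $X\cap\{\Im s>0\}$, and let $\tilde Y$ be its normalisation. The function
$$
\zeta=\frac{s-i}{s+i}
$$
is bounded and non-constant on $\tilde Y$, so the universal cover of $\tilde Y$ is the disc. We denote by $\Pi\colon\D\to Y$ the composition of the covering map and the normalisation map.

\begin{lemma}\label{L:boundary}
Assume that on $Y$ either $|\Im z|\le\kappa\Im s$ or $|z|\le C|s+i|$. Then at a.e.\ point $\xi$ of the unit circle $\Pi$ has a radial limit $\Pi^*(\xi)$, and this limit belongs to $X\cap\R^2$.
\end{lemma}

\begin{proof}
A function with positive imaginary part is a quotient of bounded functions. This applies to $s\circ\Pi$. The function $z\circ\Pi$ is also such a quotient. In the first case it is the difference of $z+(\kappa+1)s$ and $(\kappa+1)s$, which have positive imaginary parts. In the second case it is a bounded multiple of $s+i$.

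By (FR) both coordinates of $\Pi$ have finite radial limits a.e. If $G=\C\setminus\{0\}$, then $z\circ\Pi$ has no zeros, and so its limits are non-zero a.e. Thus for a.e.\ $\xi$ the limit $p=\Pi^*(\xi)$ exists in $M$. Since $X$ is closed in $M$, we have $p\in X$.

Suppose that $\Im s(p)>0$. Then $p\in Y$. The normalisation map is proper and has finite fibres, so the image of the radius in $\tilde Y$ converges to one of the preimages of $p$. The tail of this path lies in an evenly covered neighbourhood of that preimage. Its lift, which is the radius, must then converge inside $\D$. This is absurd. Hence $s(p)$ is real, and $z(p)$ is real by (\ref{F:real}).
\end{proof}

\begin{lemma}\label{L:RZ}
Let $F$ be an entire function with the real zero property. In the coordinates (\ref{F:coord}) its divisor is hyperbolic in $\C\times(\C\setminus\{0\})$.
\end{lemma}

\begin{proof}
Let $X$ be the zero set in these coordinates. The real zero property gives (\ref{F:real}). Since $F$ has no zeros in some ball $|x|^2+|y|^2<C^{-2}$, we have $|z|^2\le C^2(1+|s|^2)$ on $X$. In particular $X$ contains no line $\{s\}\times G$.

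On each component $Y$ the function $\psi=z/(s+i)$ satisfies $|\psi|\le C$. Fix $\kappa>C$ and let $u=\kappa s\pm z$. The function
$$
\frac{u-i\kappa}{u+i\kappa}=\frac{\kappa\zeta\pm\psi}{\kappa\pm\psi}
$$
is holomorphic and bounded on $Y$. By Lemma \ref{L:boundary}, its composition with $\Pi$ has radial limits of modulus one a.e. So its modulus is at most one on $Y$, which means that $\Im u\ge0$.

This proves (\ref{F:hyp}) for $\Im s>0$. For $\Im s<0$ we apply the same argument to the complex conjugate curve.
\end{proof}

\subsection{Real arcs}
Now let $X$ be the support of a hyperbolic divisor. Singular points of $X$ and critical points of $s$ on $X$ form a countable set. We call a point of $X\cap\R^2$ \emph{regular} if its $s$-coordinate is not the $s$-coordinate of a point of this set.

Near a regular point, $X$ is the graph of a holomorphic function over a disc centred on the real axis. The upper half of this graph lies in exactly one component $Y$, and we say that the point \emph{borders} $Y$. Let $\Gamma_Y$ be the set of regular points which border $Y$. It carries the measure $ds$, which assigns to a Borel set $E$ the number $\int_\R\#E_s\,ds$.

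Let $\omega_Y$ be the image under $\Pi^*$ of the normalised Lebesgue measure of the circle.

\begin{lemma}\label{L:measure}
The measure $\omega_Y$ is carried by $\Gamma_Y$, and it has the same null sets there as $ds$.
\end{lemma}

\begin{proof}
(A) By Lemma \ref{L:boundary}, $\theta=\zeta\circ\Pi$ is a non-constant inner function. The mean of $\theta^n$ over the circle is $\theta(0)^n$ for $n\ge0$. So the distribution of the boundary values of $\theta$ is the Poisson measure of the point $\theta(0)$.

It follows that $\omega_Y(E)=0$ whenever $s(E)$ is a Lebesgue null set. In particular a.e.\ point $\Pi^*(\xi)$ is regular. Being a limit of points of $Y$, it borders $Y$. Thus $\omega_Y$ is carried by $\Gamma_Y$ and is absolutely continuous with respect to $ds$.

(B) Let $E\subset\Gamma_Y$ have positive measure $ds$. We show that $\omega_Y(E)>0$. Passing to a subset, we can assume that $E$ is compact and lies in one of the above graphs, over the open real diameter of a disc $\Delta$. We can also assume that the graph is defined over a neighbourhood of $\overline\Delta$.

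Let $u$ be the harmonic measure of $s(E)$ in the upper half of $\Delta$. It is positive, since $s(E)$ has positive length. Transfer $u$ to the graph and extend it by zero to the rest of $\tilde Y$. Since $u$ vanishes on the semicircle, the result is subharmonic and takes values in $[0,1]$.

The lift of $u$ to $\D$ has radial limit zero at each $\xi$ for which $\Pi^*(\xi)\in(X\cap\R^2)\setminus E$. If $\omega_Y(E)=0$, then by dominated convergence its means over circles $|\lambda|=\rho$ tend to zero as $\rho\to1$. These means are non-decreasing in $\rho$. Hence $u\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:unique}
Let $D$ and $D'$ be hyperbolic divisors in $M$. If $D_s=D'_s$ for a.e.\ real $s$, then $D=D'$.
\end{lemma}

\begin{proof}
After subtracting the common part, we can assume that $D$ and $D'$ have no common component. Then $|D|\cap|D'|$ is countable, and so $D_s=D'_s=0$ for a.e.\ real $s$.

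If $D\ne0$, then $|D|$ contains a point with non-real $s$, because $s$ is non-constant on its components. Conjugating if necessary, we obtain a component $Y$ as above. By Lemma \ref{L:measure} the set $\Gamma_Y$ has positive measure $ds$, a contradiction. So $D=0$, and likewise $D'=0$.
\end{proof}

\section{Self-adjoint pencil of a hyperbolic divisor}\label{S:model}

\subsection{Groups with finite propagation speed}

\begin{prop}\label{P:speed}
Let $W(\tau)$ be a strongly continuous unitary group on $L^2(\R;\clE)$ which commutes with multiplication by all $e^{its}$. Assume that $e^{i\kappa|\tau|s}W(\tau)$ preserves $H^2(\C_+;\clE)$ for every real $\tau$. Then there are self-adjoint operators $H$ and $V$ in $\clE$, with $\|V\|\le\kappa$, such that $W(\tau)$ is multiplication by $e^{i\tau(H+sV)}$.
\end{prop}

\begin{proof}
(A) By (LP), $W(\tau)$ is multiplication by the boundary values of a function $W(\tau,s)$ which is holomorphic for $\Im s>0$ and satisfies
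\begin{equation}\label{F:type}
\|W(\tau,s)\|\le e^{\kappa|\tau||\Im s|}.
\end{equation}
For $\Im s<0$ put $W(\tau,s)=W(-\tau,\bar s)^*$. Since $W(-\tau)^*=W(\tau)$, the weak boundary values from the two half-planes agree a.e. Both functions are locally bounded up to the real axis. By Morera's theorem, applied to matrix elements, they are parts of one entire function, which satisfies (\ref{F:type}) everywhere.

For fixed values of the time parameters, the group law and unitarity hold for a.e.\ real $s$. By continuity they hold for all real $s$. By (Be), for real $s$
\begin{equation}\label{F:Bern}
\|\partial_sW(\tau,s)\|\le\kappa|\tau|,\qquad
\|\partial_s^2W(\tau,s)\|\le\kappa^2\tau^2 .
\end{equation}

(B) For $f\in\clE$ and real $s_0$, the first estimate gives
$$
\|W(\tau,s_0)f-f\|\le\kappa|\tau|\,\|f\|
+\Big(\int_{s_0}^{s_0+1}\|W(\tau,s)f-f\|^2\,ds\Big)^{1/2}.
$$
The right hand side tends to zero with $\tau$, since the group $W(\tau)$ is strongly continuous. By Stone's theorem, for each real $s$ we have $W(\tau,s)=e^{i\tau H_s}$ with self-adjoint $H_s$. Put $H=H_0$.

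(C) By (\ref{F:Bern}) there is a sequence $\tau_n\to0$ such that $(i\tau_n)^{-1}\partial_sW(\tau_n,0)$ converges weakly to an operator $V$ with $\|V\|\le\kappa$. The second estimate in (\ref{F:Bern}) and Taylor's formula show that for every real $s$
$$
\frac{W(\tau_n,s)-W(\tau_n,0)}{i\tau_n}\to sV\quad\text{weakly}.
$$
Let $f\in\dom H$ and $g\in\dom H_s$. Computing the limit of $\langle g,(i\tau_n)^{-1}(W(\tau_n,s)-1)f\rangle$ in two ways, we get
$$
\langle H_sg,f\rangle=\langle g,(H+sV)f\rangle.
$$
Hence $H+sV\subset H_s^*=H_s$. It follows that $V$ is symmetric on $\dom H$, and so it is self-adjoint. Then $H+sV$ is self-adjoint, and the inclusion is an equality.
\end{proof}

\subsection{Construction of the pencil}

\begin{thm}\label{T:model}
Let $D$ be a hyperbolic divisor in $M$ with constant $\kappa$. There are self-adjoint operators $H$ and $V$, with $\|V\|\le\kappa$, such that for a.e.\ real $s$ the operator $H+sV$ has an orthonormal basis of eigenvectors whose eigenvalues, counted with multiplicity, form $D_s$.
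\end{thm}

\begin{proof}
(A) Fix a component $Y$ of $|D|\cap\{\Im s>0\}$. In $L^2(\omega_Y)$ let $U(t)$ and $W(\tau)$ be multiplication by $e^{its}$ and $e^{i\tau z}$. Since $\omega_Y$ is a finite measure on $\R^2$, these are commuting strongly continuous unitary groups. Let
$$
\clM=\{f\in L^2(\omega_Y)\colon f\circ\Pi^*\in H^2(\D)\}.
$$
This subspace is closed, because $f\mapsto f\circ\Pi^*$ is an isometry. If $t\ge\kappa|\tau|$, then by (\ref{F:hyp}) the function $e^{i(ts+\tau z)}$ is bounded on $Y$. Hence
\begin{equation}\label{F:cone}
U(t)W(\tau)\clM\subset\clM\quad\text{for }t\ge\kappa|\tau|.
\end{equation}

(B) We check the remaining assumptions of (LP). Suppose that $f\in U(t)\clM$ for all $t>0$, and write $f=U(t)f_t$. Then $\|f_t\|=\|f\|$. Regarding $f$ and $f_t$ as elements of $H^2(\D)$, we have for $\lambda\in\D$
$$
|f(\lambda)|\le e^{-t\Im s(\Pi(\lambda))}\,(1-|\lambda|^2)^{-1/2}\|f\|.
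$$
Letting $t\to\infty$ gives $f=0$.

Further, $1\in\clM$. By (\ref{F:cone}), the union of the nested subspaces $U(t)\clM$ contains $e^{i(as+bz)}$ for all real $a$ and $b$. These functions span a dense subspace of $L^2(\omega_Y)$, by uniqueness of the Fourier transform of a finite measure.

(C) We can now apply (LP) and then, by (\ref{F:cone}), Proposition \ref{P:speed}. This gives a unitary map from $L^2(\omega_Y)$ onto a space $L^2(\R;\clE_Y)$ which takes $U(t)$ to $e^{its}$ and $W(\tau)$ to $e^{i\tau(H_Y+sV_Y)}$.

On the other hand, by Lemma \ref{L:measure}, multiplication by $(d\omega_Y/ds)^{1/2}$ identifies $L^2(\omega_Y)$ with
$$
\int_\R^\oplus\ell^2\big((\Gamma_Y)_s\big)\,ds .
$$
By (DI) the resulting map between the two direct integrals is given by unitary maps of fibres. For a.e.\ $s$ the fibre map intertwines $e^{i\tau z}$ and $e^{i\tau(H_Y+sV_Y)}$ for all rational $\tau$, and hence for all real $\tau$. So for a.e.\ $s$ the operator $H_Y+sV_Y$ is unitarily equivalent to multiplication by $z$ in $\ell^2((\Gamma_Y)_s)$.

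(D) There are countably many components $Y$. Let $m_Y$ be the multiplicity of $D$ along $Y$. Let $(H,V)$ be the direct sum of the pairs $(H_Y,V_Y)$, each taken $m_Y$ times. For all but countably many real $s$, every point of $D_s$ is regular, borders exactly one $Y$, and has multiplicity $m_Y$ in $D_s$. Together with (C) this proves the theorem.
\end{proof}

\section{Lax conjecture for operators}\label{S:Lax}

\subsection{Compact pairs}

\begin{thm}\label{T:compact}
For an entire function $F$ on $\C^2$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $F$ has the real zero property.
\item[(ii)] The divisor of $F$ is the divisor of $1+xA+yB$ for some compact self-adjoint operators $A$ and $B$.
\item[(iii)] The same holds with a real pair $A,B$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (i). For real $x$ and $y$ the spectrum of $xA+yB$ is real.

\smallskip
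(i) $\Rightarrow$ (ii). Let $D$ be the divisor of $F$ in the coordinates (\ref{F:coord}). It is hyperbolic by Lemma \ref{L:RZ}. Let $A=H$ and $B=V$ be given by Theorem \ref{T:model}.

Each $D_s$ is bounded, as we saw in the proof of Lemma \ref{L:RZ}, and it can accumulate only at zero. Hence $A+sB$ is compact for a.e.\ real $s$. Using two such values of $s$, we see that $A$ and $B$ are compact.

By Lemma \ref{L:unique}, $D(A,B)=D$. So the divisors of $F$ and of $1+xA+yB$ agree on $\{x\ne0\}$. Neither contains the line $x=0$, since this line passes through the origin. Hence they are equal.

\smallskip
(ii) $\Rightarrow$ (iii). Adding a zero summand, we can assume that $A$ and $B$ act in $\ell^2$. Let $A_n$ and $B_n$ be their compressions to the first $n$ basis vectors. Let $A_n'$ and $B_n'$ be the real matrices given by (HV), extended by zero.

Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be real orthonormal eigenvectors of $A_n'$ and $B_n'$ for their non-zero eigenvalues, listed in order of decreasing modulus of the eigenvalue. Orthogonalise the finite sequence $a_1,b_1,a_2,b_2,\dots$ and complete the result to a real orthonormal basis. After a real orthogonal change of the pair $A_n',B_n'$, we can assume that this is the standard basis.

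Let $Q_k$ be the projection onto the first $2k$ basis vectors, and let $\sigma_j$ denote singular values. The range of $Q_k$ contains the first $k$ vectors $a_j$. Therefore
$$
\|A_n'-Q_kA_n'Q_k\|\le2\|A_n'(1-Q_k)\|\le2\sigma_{k+1}(A_n)\le2\sigma_{k+1}(A),
$$
and similarly for $B_n'$. These bounds tend to zero as $k\to\infty$, uniformly in $n$. So along a subsequence $A_n'$ and $B_n'$ converge in norm to compact real symmetric operators $A'$ and $B'$.

For real $s$ the operators $A_n'+sB_n'$ and $A_n+sB_n$ have the same non-zero eigenvalues with multiplicities. By norm convergence the same holds for $A'+sB'$ and $A+sB$. Lemma \ref{L:unique} gives $D(A',B')=D(A,B)$, and we conclude as before.
\end{proof}

\subsection{Operators with compact resolvent}

\begin{thm}\label{T:resolvent}
For a divisor $D$ in $\C^2$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $D$ is hyperbolic with constant $\kappa$.
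\item[(ii)] $D=D(H,V)$, where $H$ and $V$ are self-adjoint, $H$ has compact resolvent and $\|V\|\le\kappa$.
\item[(iii)] The same holds with a real pair $H,V$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii) $\Rightarrow$ (i) was noted in the Preliminaries.

\smallskip
(i) $\Rightarrow$ (ii). Take $H$ and $V$ from Theorem \ref{T:model}. Since $D_s$ is discrete in $\C$, the operator $H+sV$ has compact resolvent for a.e.\ real $s$. As $V$ is bounded, $H$ has compact resolvent too. Lemma \ref{L:unique} gives $D(H,V)=D$.

\smallskip
(ii) $\Rightarrow$ (iii). In finite dimensions this is (HV). So let $H$ be a diagonal operator in $\ell^2$.

We first show that if self-adjoint operators $Z_n$ of norm at most $\kappa$ converge weakly to $Z$, then $H+sZ_n\to H+sZ$ in the norm resolvent sense for each real $s$. Take $\lambda>\kappa|s|$ and write $(H-i\lambda)^{-1}=KJK$, where $K=|H-i\lambda|^{-1/2}$ is compact and $J$ is unitary. Then
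$$
(H+sZ_n-i\lambda)^{-1}=\sum_{m\ge0}(-s)^mKJ\,(KZ_nKJ)^mK .
$$
The series converges uniformly in $n$, and $KZ_nK\to KZK$ in norm. This proves the claim.

Let $V_n$ be the compression of $V$ to the first $n$ basis vectors, extended by zero. Apply (HV) to the $n\times n$ corners of $H$ and $V$. After a real orthogonal change of basis, the first of the resulting matrices is again the corner of $H$. Let $V_n'$ be the second one, extended by zero. Then $\|V_n'\|=\|V_n\|\le\kappa$, and $H+sV_n'$ has the same eigenvalues as $H+sV_n$, with multiplicities.

Along a subsequence $V_n'$ converges weakly to a real symmetric $V'$ with $\|V'\|\le\kappa$. By the claim, $H+sV'$ and $H+sV$ have the same eigenvalues with multiplicities for all real $s$. Lemma \ref{L:unique} completes the proof.
\end{proof}

\begin{cor}\label{C:stable}
An entire function $F(x,y)$ has no zeros in $\C_+^2\cup\C_-^2$ if and only if its divisor is that of a pencil $H+xA+yB$, where $H$ is self-adjoint with compact resolvent, $A,B\ge0$ and $A+B=1$.
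\end{cor}

\begin{proof}
Put $x=s-z$ and $y=-s-z$. The inequality $\Im x\,\Im y\le0$ becomes $|\Im z|\le|\Im s|$, and
$$
H+sV-z=H+x\,\frac{1+V}2+y\,\frac{1-V}2 .
$$
So this is Theorem \ref{T:resolvent} with $\kappa=1$.
\end{proof}

\subsection{Numerical ranges}
For a compact convex set $K\subset\C$ containing zero, let
$$
K^\circ=\{(x,y)\in\R^2\colon 1+x\Re w+y\Im w\ge0\text{ for all }w\in K\}.
$$
The matrix version of the next result is due to Helton and Spitkovsky \cite{HS}.

\begin{cor}\label{C:range}
The set $K$ is the closure of the numerical range of a compact operator in $\ell^2$ if and only if there is an entire function $F$ with the real zero property such that the interior of $K^\circ$ is the connected component of the origin in $\R^2\setminus\{F=0\}$.
\end{cor}

\begin{proof}
Let $T=A+iB$ with compact self-adjoint $A$ and $B$, and let $K_T$ be its closed numerical range. It contains zero, and $K_T^\circ$ is the set where $1+xA+yB\ge0$. The interior of this set is the set where $1+xA+yB$ is positive and invertible. That is the component of the origin in the real set of invertibility.

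If $K=K_T$, we take $F$ with the divisor of $1+xA+yB$, using (CR). Conversely, given $F$, we take $A$ and $B$ from Theorem \ref{T:compact}, adding a zero summand if necessary. The closed convex sets $K^\circ$ and $K_T^\circ$ have the same non-empty interior, so they coincide. By the bipolar theorem $K=K_T$.
\end{proof}

\subsection{Limits of real zero polynomials}
Let $f$ be an entire function of one variable with $f(0)=1$. By the theorem of Laguerre and P\'olya \cite[Chapter VIII]{Le}, $f$ is a locally uniform limit of real polynomials with only real zeros if and only if
\begin{equation}\label{F:LP}
f(t)=e^{at-bt^2}\prod_j(1+c_jt)e^{-c_jt},\qquad a,c_j\in\R,\quad b\ge0,\quad\sum c_j^2<\infty .
\end{equation}
Below $\det_2$ is the regularised determinant of a Hilbert--Schmidt perturbation of the identity. It is continuous in the Hilbert--Schmidt norm \cite[Chapter 9]{Sim}.

\begin{cor}\label{C:LP}
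For an entire function $F$ on $\C^2$ with $F(0,0)=1$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] For each $(x,y)\in\R^2$ the function $t\mapsto F(tx,ty)$ has the form (\ref{F:LP}).
\item[(ii)] $F=e^{\ell-q}\det_2(1+xA+yB)$, where $\ell$ is a real linear form, $q$ is a non-negative quadratic form, and $A,B$ is a real pair of Hilbert--Schmidt operators.
\item[(iii)] $F$ is a locally uniform limit of real polynomials with the real zero property.
\end{enumerate}
\end{cor}

\begin{proof}
(i) $\Rightarrow$ (ii). Take $A$ and $B$ from Theorem \ref{T:compact}. Applying (i) to the coordinate axes shows that they are Hilbert--Schmidt. The functions $F$ and $\det_2(1+xA+yB)$ have the same divisor. So their quotient is $e^h$, where $h$ is entire and $h(0,0)=0$.

By (i), for real $x$ and $y$ we have $h(tx,ty)=at-bt^2$ with real $a$ and $b\ge0$. So the homogeneous parts of $h$ of degree at least three vanish on $\R^2$, and hence identically. Thus $h=\ell-q$.

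(ii) $\Rightarrow$ (iii). Approximate $A$ and $B$ by finite matrices in the Hilbert--Schmidt norm. For matrices, $\det_2$ is the usual determinant times the exponential of a real linear form. It remains to use $e^\ell=\lim(1+\ell/n)^n$ and $e^{-q}=\lim(1-q/n)^n$.

(iii) $\Rightarrow$ (i) is the theorem of Laguerre and P\'olya.
\end{proof}

\section{On absorbing points}\label{S:absorb}

If $H$ is allowed to be unbounded, an absorbing point is easy to find. On the curve $z=\tan(s-z)$ the numbers $\Im z$ and $\Im(s-z)$ have the same sign, so the curve is hyperbolic. Theorem \ref{T:resolvent} then gives a pair with resonance function $z+\arctan z$, which tends to infinity at $\pm i$. We now show that compactness of both operators does not prevent this behaviour.

\subsection{Isolated absorbing points}
Let
$$
\Cin w=\int_0^1\frac{1-\cos\tau w}{\tau}\,d\tau,\qquad
\Si w=\int_0^1\frac{\sin\tau w}{\tau}\,d\tau,
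$$
and
$$
R(w)=(1+\Cin w)\tan w+\Si w .
$$

\begin{thm}\label{T:isolated}
There are compact self-adjoint operators $H$ and $V\ge0$ with the following property. A number $z\ne0$ is an eigenvalue of $H+sV$ if and only if $z=\tan w$ and $s=R(w)$ for some $w\in\C$. Every branch of $R(\arctan z)$ continues along all paths in $\C\setminus\{\pm i\}$ and tends to infinity as $z\to\pm i$.
\end{thm}

\begin{proof}
(A) We show that $R(w)$ is non-real for non-real $w$. For $0<\tau<1$ the addition formulas give
$$
(1-\cos\tau w)\tan w+\sin\tau w
=\frac{2}{\cot\frac{\tau w}2-\tan\frac{(2-\tau)w}2}.
$$
If $\Im w>0$, the denominator has negative imaginary part, so this expression has positive imaginary part. Integrating against $d\tau/\tau$ and adding $\tan w$, we get $\Im R(w)>0$. The lower half-plane is treated by symmetry.

(B) Define a holomorphic map $\Phi=(x,y)\colon\C\setminus\pi\mathbb Z\to\C^2$ by
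$$
x=-\cot w,\qquad y=-(1+\Cin w+\cot w\,\Si w).
$$
We show that $\Phi$ is proper. Since $x$ has poles on $\pi\mathbb Z$, it is enough to check that $y\to\infty$ when $w\to\infty$ and $\cot w$ stays bounded. By symmetry we can assume that $\Im w\ge0$. Using $\cot w+i=e^{2iw}(\cot w-i)$, we write
$$
-y=1+\int_0^1\frac{1-e^{i\tau w}}{\tau}\,d\tau+(\cot w-i)\,e^{2iw}\Si w .
$$

Integrating $(\sin u)/u$ from $0$ to $\Re w$ and then vertically gives $|\Si w|\le Ce^{\Im w}$. So the last term is bounded.

In the integral, the part $\tau\le1/|w|$ is at most $1$ in modulus. Integration by parts shows that $\int_{1/|w|}^1e^{i\tau w}\tau^{-1}d\tau$ is bounded. Hence $-y=\log|w|+O(1)$, as required.

(C) By (CR) the image of $\Phi$ is the zero set of an entire function $F$. At a point of the image with $x=0$ the parameter $w$ is real and $y=-1-\Cin w\le-1$. In particular $F(0,0)\ne0$. At other points of the image $y/x=R(w)$. If this ratio is real, then $w$ is real by (A), and so are $x$ and $y$. Thus $F$ has the real zero property.

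Let $H=A$ and $V=B$ be given by Theorem \ref{T:compact}. The operator $1+yV$ is invertible for all $y>0$, so $V\ge0$. The description of eigenvalues follows from (\ref{F:coord}).

The branches of $\arctan z$ continue along all paths avoiding $\pm i$, and they tend to infinity as $z\to\pm i$. In this limit $x=-1/z$ stays bounded. So by (B) the resonance function $s=-zy$ tends to infinity.
\end{proof}

Since $\tan w\ne i$, the operator $(H-i)^{-1}V$ in this example has no non-zero eigenvalues. Volterra operators of the form $(1+K)V$, with $K$ compact and $V$ compact self-adjoint, were constructed by Matsaev and Mogul'ski\u\i\ \cite{MM}.

\subsection{Trace class perturbations}
For the next example we write down the matrices directly. We do not claim that its absorbing point is an isolated singularity.

\begin{thm}\label{T:trace}
There are a compact self-adjoint operator $H$ and an operator $V\ge0$, which belongs to every Schatten class, such that $2\pi i$ is an absorbing point of the pair.
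\end{thm}

\begin{proof}
Indices run over the non-zero integers. In sums over all indices, the terms $k$ and $-k$ are added first. Put
$$
t_j=|j|^{1/4},\qquad\delta_j=(t_{|j|+1}-t_j)(2-1/t_j),
$$
$$
w_j=\operatorname{sign}(j)\,e^{t_j},\qquad\rho_j=\delta_je^{t_j},\qquad g_j=e^{\sqrt{t_j}} .
$$
Let $V=\diag(1/g_j)$. This operator is positive and lies in every Schatten class. Define a real symmetric matrix $H$ by
$$
H_{jk}=\sqrt{\frac{\rho_j\rho_k}{g_jg_k}}\;\frac{g_j-g_k}{w_j-w_k}\quad(j\ne k),\qquad
H_{jj}=-\sum_{k\ne j}\rho_k\,\frac{1-g_k/g_j}{w_j-w_k}.
$$

(A) We show that $H$ is compact. The entries $H_{j,-j}$ vanish. For $|j|\ne|k|$ let $h=|t_j-t_k|$ and $a=\sqrt{t_k}-\sqrt{t_j}$. Then $|a|\le h/2$ and $|a|\le h\,t_j^{-1/2}$. Therefore
$$
|H_{jk}|\le\sqrt{\delta_j\delta_k}\,\frac{\sinh(|a|/2)}{\sinh(h/2)}
\le Ct_j^{-1/2}\sqrt{\delta_j\delta_k}\,e^{-h/8}
$$
and
$$
|H_{jj}|\le\sum_{k>0,\ k\ne|j|}\delta_k\,\frac{|1-e^a|}{\sinh h}
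\le Ct_j^{-1/2}\sum_{k>0}\delta_ke^{-|t_j-t_k|/8}.
$$
The sum of $\delta_k$ over those $k$ for which $t_k$ lies in a given unit interval is bounded uniformly. So the Schur test with weights $\sqrt{\delta_j}$ shows that $\diag(t_j^{1/2})H$ is bounded. Hence $H$ is compact.

(B) For $\Im w>0$ put
$$
z(w)=\sum_k\frac{\rho_k}{w_k-w},\qquad
s(w)=\sum_k\frac{\rho_kg_k}{w_k-w},\qquad
f_j(w)=\frac{\sqrt{\rho_jg_j}}{w_j-w}.
$$
Since $\sum\delta_kg_ke^{-t_k}<\infty$, the first two functions are holomorphic and $0\ne f(w)\in\ell^2$. By partial fractions,
$$
\Big(z-\frac{s}{g_j}\Big)f_j
=\sqrt{\rho_jg_j}\sum_{k\ne j}\rho_k\,\frac{1-g_k/g_j}{w_j-w_k}
\Big(\frac1{w_k-w}-\frac1{w_j-w}\Big)=(Hf)_j .
$$
Thus $z(w)$ is an eigenvalue of $H+s(w)V$.

(C) Let $w=ie^u$ with real $u$. Then $z(w)=i\eta(u)$, where
$$
\eta(u)=\sum_{k>0}\delta_k\sech(t_k-u),\qquad
s(w)=i\sum_{k>0}\delta_kg_k\sech(t_k-u).
$$
Since $t_{k+1}-t_k\le t_k^{-3}$, comparison of Riemann sums with integrals gives, as $u\to+\infty$,
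$$
\eta(u)=\int_1^\infty(2-1/t)\sech(t-u)\,dt+O(u^{-3})\to2\pi .
$$
The same comparison for the derivative, followed by integration by parts, gives
$$
\eta'(u)=\int_1^\infty t^{-2}\sech(t-u)\,dt+O(u^{-3})=\pi u^{-2}+O(u^{-3}).
$$

So for large $u$ the point $z$ moves with non-zero speed along a half-interval of the imaginary axis which ends at $2\pi i$. Along this half-interval $w$, and hence $s$, is a holomorphic function of $z$. By (B) it is a resonance function. Keeping only the terms with $u\le t_k\le u+1$, we get $|s|\ge c\,e^{\sqrt u}\to\infty$.
\end{proof}

\begin{cor}\label{C:dense}
For every bounded countable set $E\subset\C_+$ there are a bounded self-adjoint operator and a positive trace class operator such that all points of $E$ are absorbing for this pair.
\end{cor}

\begin{proof}
Let $E=\{a_n+ib_n\}$, and let $H$ and $V$ be as in Theorem \ref{T:trace}. Take
$$
\bigoplus_n\Big(a_n+\frac{b_n}{2\pi}H\Big)\qquad\text{and}\qquad\bigoplus_n2^{-n}V .
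$$
The point $a_n+ib_n$ is absorbing for the $n$th summand, and so for the sum.
\end{proof}

\bigskip
\begin{center}\large Index\end{center}
\noindent
$|D|$, $D_s$, support and fibre of a divisor, \S1.2\\
$D(H,V)$, eigenvalue divisor of a pencil, \S1.3\\
$G$, $M$, domains of $z$ and of $(s,z)$, \S1.2\\
$\clM$, Hardy subspace of $L^2(\omega_Y)$, \S3.2\\
$Y$, component of the upper half of a curve, \S2.1\\
$\Gamma_Y$, regular points bordering $Y$, \S2.2\\
$\Pi$, $\Pi^*$, uniformising map and its radial limits, \S2.1\\
$\omega_Y$, harmonic measure of $Y$, \S2.2\\
Absorbing point, \S1.1\\
Hyperbolic divisor, \S1.2\\
Real pair, \S1.2\\
Real zero property, \S1.1\\
Resonance function, \S1.1

\end{document}
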